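\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CT}{\mathbb{C}_T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathscr{F}}
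\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\LH}{L_2(U,\HH)}
\newcommand{\LV}{L_2(U,\VV)}
\newcommand{\LaV}{L^\alpha([0,T];\VV)}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\newcommand{\hyp}[1]{\ensuremath{(\mathbf{A}_{#1})}}
\newcommand{\hyps}{\ensuremath{(\mathbf{A}^*_5)}}
\newcommand{\hypI}{\ensuremath{(\mathbf{A}'_5)}}
\newcommand{\hypII}{\ensuremath{(\mathbf{A}''_5)}}

\begin{document}

\title[A short proof of the mean field limit]{A Short Proof of the Mean Field Limit for Stochastic Partial Differential Equations with Nonlinear Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Li and Liu proved the well-posedness of mean field stochastic partial differential equations with nonlinear kernels, and the convergence in Wasserstein distance of the empirical laws of the associated interacting systems. We give a short proof of these theorems. It rests on one moment bound for a finite-dimensional particle system. This bound confines the empirical law to a compact set, and a finite subcover then shows that the empirical law is close to the set of solutions. Existence and the mean field limit are two cases of this one statement. The initial data need not be exchangeable.
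\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Consider $N$ particles which are driven by independent noises and interact through their empirical law,
\begin{equation}\label{eq:ips}
dX^{N,i}_t=\cA(t,X^{N,i}_t,\cS^N_t)dt+\cB(t,X^{N,i}_t,\cS^N_t)dW^i_t,\qquad \cS^N:=\avg\delta_{X^{N,i}}.
\end{equation}
For large $N$ one expects $\cS^N$ to be close to the law of a solution of the mean field equation
\begin{equation}\label{eq:mf}
dX_t=\cA(t,X_t,\mathscr{L}_{X_t})dt+\cB(t,X_t,\mathscr{L}_{X_t})dW_t,
\end{equation}
where $\mathscr{L}_{X_t}$ is the law of $X_t$. For globally Lipschitz coefficients this is the classical theory of McKean \cite{M66} and Sznitman \cite{Sz}; see \cite{CD} for a survey.

\subsubsection{Finite-dimensional case}
Sampling algorithms lead to polynomial drifts such as $-u^3\,\mathrm{Var}[\mu]$, which are not globally Lipschitz. A local Lipschitz condition does not by itself give uniqueness for \eqref{eq:mf}, as Scheutzow \cite{S87} showed. Positive results have been obtained with Lyapunov functions by G\"artner \cite{G88}, with exponential moments by Bolley et al.~\cite{BCC} and Erny \cite{E22}, and with stopping times by Vaes \cite{V24}.

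\subsubsection{Infinite-dimensional case}
Interacting stochastic partial differential equations (SPDEs) were studied by Chiang et al.~\cite{CKS}, and later by Criens \cite{C21,C23}. Nonlinear kernels arise naturally here. For instance, the large $N$ limit of the linear sigma model in Shen et al.~\cite{SSZZ} has the drift $\Delta u-u\int y^2\mu(dy)$.

Building on their earlier work \cite{HLL23}, Hong, Li and Liu \cite{HLL} treated such kernels in the variational framework of \cite{KR,LR}. They proved well-posedness and the mean field limit under local monotonicity conditions, without exponential moments. More recently, Hong, Liu and Yang \cite{HLY} extended the existence theory to pseudo-monotone operators, again by a Galerkin approximation of \eqref{eq:mf} and stochastic compactness. They also obtained convergence rates, for i.i.d.\ initial data and under strengthened forms of the condition \hypI{} below.

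\subsection{Main results}
Our purpose is to give a simpler proof of the mean field limit of \cite{HLL} (Theorem \ref{th:mfl}), together with the well-posedness theorems on which it relies (Theorems \ref{th:mart}--\ref{th:wp}).

The proof in \cite{HLL} uses two Galerkin schemes, one for \eqref{eq:mf} and one for \eqref{eq:ips}. The first needs an existence theorem for finite-dimensional mean field equations. For both, tightness is obtained from estimates up to stopping times and the criteria of Aldous and Simon. A martingale problem is then identified three times, with the help of cut-off functions: once for each Galerkin limit, and once as $N\to\infty$.

We use only the Galerkin scheme for \eqref{eq:ips}, which is an ordinary It\^o equation, and we identify a martingale problem only once. The argument has three parts.

\smallskip
(i) \emph{One moment bound.} There is an explicit function $\Phi$ on path space, with compact sublevel sets, such that $\EE\,\cS^N(\Phi)$ is bounded uniformly in $N$ and in the Galerkin dimension $n$ (Lemma \ref{lem:bound}). The higher norms enter $\Phi$ under a logarithm, which absorbs the exponential factor from Gronwall's lemma.

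\smallskip
(ii) \emph{One passage to the limit.} The set of laws $\{\nu:\nu(\Phi)\le L\}$ is compact, and the functionals defining the martingale problem are continuous on it, without any cut-off. At $\cS^N$ they tend to zero. A finite subcover shows that $\cS^N$ is close to their common zero set (Proposition \ref{prop:main}). The choice $n=N$ gives existence for \eqref{eq:mf}, and $n=\infty$ gives the mean field limit.

\smallskip
(iii) \emph{A Cauchy estimate.} For fixed $N$, the computation which proves uniqueness for \eqref{eq:ips} also shows that the Galerkin approximations are Cauchy in probability (Proposition \ref{prop:ips}). This constructs the solution of \eqref{eq:ips} and carries the bound (i) over to it.

\smallskip
Several of the ideas are borrowed. Identifying limits of empirical laws through orthogonal martingales is classical \cite{G88,Sz}, and working on sublevel sets in the space of measures goes back to G\"artner \cite{G88}. Criens \cite{C21,C23} obtained existence for mean field SPDEs from particle approximations, under other hypotheses. Pairwise comparison of Galerkin approximations was used by Glatt-Holtz and Ziane \cite{GZ} for the Navier--Stokes equations. The argument of Subsection \ref{sub:uniq} is essentially that of \cite{HLL}, and the use of the Yamada--Watanabe theorem with a frozen law comes from \cite{HW,HLL}. No result on mean field equations is assumed. Besides textbook facts, we use only the four classical theorems stated in the Appendix.

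Section \ref{sec:pre} contains the framework and the statements. Well-posedness is proved in Section \ref{sec:wp}, and the mean field limit in Section \ref{sec:mfl}. The letter $C$ stands for constants which may vary between occurrences, and subscripts indicate further dependence.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{Definitions and notations}
Let $U,\HH,\VV$ be separable Hilbert spaces and $\XX$ a reflexive Banach space, with compact and dense embeddings $\XX\subset\VV\subset\HH$. We write $\langle\cdot,\cdot\rangle$ for the duality in the Gelfand triple $\VV\subset\HH\subset\VV^*$, and $L_2$ for spaces of Hilbert--Schmidt operators. The norms of $\VV$ and $\XX$ are extended to $\HH$ by $+\infty$. By reflexivity they are then lower semicontinuous.

For a separable Banach space $\mathbb{B}$, let $\sP(\mathbb{B})$ be the space of probability measures on $\mathbb{B}$ with the weak topology. Let $\sP_q(\mathbb{B})$ consist of those with finite $q$-th moment, with the Wasserstein distance $\cW_{q,\mathbb{B}}$.

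Fix $T>0$ and $\alpha>1$, and put $\alpha':=\alpha/(\alpha-1)$. Let $\CT:=C([0,T];\HH)$, with the supremum norm $\|\cdot\|_{T,\HH}$. On the separable Banach space $\bS:=\CT\cap\LaV$ define
\[
\cE(w):=1+\|w\|_{T,\HH}^2+\int_0^T\|w_t\|_\VV^\alpha dt .
\]
The empirical laws take values in the metric space
\begin{gather*}
\KK:=\sP_2(\CT)\cap\sP_\alpha(\LaV)=\{\nu\in\sP(\bS):\nu(\cE)<\infty\},\\
d_\KK:=\cW_{2,\CT}+\cW_{\alpha,\LaV}.
\end{gather*}
The time marginals of $\nu$ are denoted by $\nu_t$. For $w\in\bS$ and $\nu\in\KK$ we have $w_t\in\VV$ and $\nu_t\in\sP_\alpha(\VV)$ for almost every $t$. Coefficients are set to zero at the remaining times.

\subsection{Existence of martingale and strong solutions}
Let $\cA$ and $\cB$ be measurable maps from $[0,T]\times\VV\times\sP(\VV)$ to $\VV^*$ and $\LH$, respectively.

\begin{definition}
A law $\nu$ on $\CT$ is a \emph{martingale solution} of \eqref{eq:mf} with initial law $\mu_0$ if $\nu_0=\mu_0$ and the following hold under $\nu$.

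(M1) $\int_0^T\big(\|\cA(t,w_t,\nu_t)\|_{\VV^*}+\|\cB(t,w_t,\nu_t)\|_{\LH}^2\big)dt<\infty$ almost surely.

(M2) For every $l\in\VV$,
\[
M^l_t:=\langle w_t-w_0,l\rangle-\int_0^t\langle\cA(r,w_r,\nu_r),l\rangle dr
\]
is a continuous square integrable martingale for the canonical filtration, with quadratic variation $\int_0^t\|\cB(r,w_r,\nu_r)^*l\|_U^2dr$.
\end{definition}

\begin{definition}
Given a stochastic basis and a cylindrical Wiener process $W$ on $U$, a \emph{solution} of \eqref{eq:mf} is an adapted process with paths in $\bS$, for which the integral in (M1) is finite and the integrated equation holds in $\VV^*$, almost surely. A \emph{weak solution} is a solution on some basis. A \emph{strong solution} exists if there is a solution on every basis, for the prescribed $W$ and $\sF_0$-measurable initial value. The same terms apply to the other equations below.
\end{definition}

The hypotheses are those of \cite{HLL}. There are constants $\gamma\ge\alpha$, $\lambda\ge1$, $\beta\ge0$ and $C,\delta_1,\delta_2>0$ such that the following hold for all $t\in[0,T]$. We abbreviate
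\[
\MM_1:=\sP_2(\HH)\cap\sP_\alpha(\VV),\qquad \MM_2:=\sP_\beta(\HH)\cap\sP_\alpha(\VV),
\]
\[
G_\kappa(u,\mu):=\big(1+\|u\|_\VV^\alpha+\mu(\|\cdot\|_\VV^\alpha)\big)\big(1+\|u\|_\HH^\kappa+\mu(\|\cdot\|_\HH^\kappa)\big).
\]

\begin{enumerate}
\item[\hyp0] There is an orthonormal basis $\{e_k\}\subset\XX$ of $\HH$ which is also an orthogonal basis of $\VV$. We put $\HH_n:=\mathrm{span}\{e_k:k\le n\}$.

\item[\hyp1] (Demicontinuity) For $l\in\VV$, the functions $\langle\cA(t,u,\mu),l\rangle$ and $\|\cB(t,u,\mu)^*l\|_U$ are continuous in $(u,\mu)\in\VV\times\MM_1$.

\item[\hyp2] (Coercivity) For $u\in\VV$ and $\mu\in\MM_1$,
\[
2\langle\cA(t,u,\mu),u\rangle+\|\cB(t,u,\mu)\|_{\LH}^2+\delta_1\|u\|_\VV^\alpha\le C\big(1+\|u\|_\HH^2+\mu(\|\cdot\|_\HH^2)\big).
\]

\item[\hyp3] (Growth) For $u\in\VV$,
\begin{align*}
\|\cA(t,u,\mu)\|_{\VV^*}^{\alpha'}&\le CG_\beta(u,\mu),&&\mu\in\MM_2,\\
\|\cB(t,u,\mu)\|_{\LH}^2&\le C\big(1+\|u\|_\HH^2+\mu(\|\cdot\|_\HH^2)\big),&&\mu\in\MM_1.
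\end{align*}

\item[\hyp4] For $n\in\NN$, $u\in\HH_n$ and $\mu\in\sP_{\alpha\vee\lambda}(\HH_n)$ we have $\cA(t,u,\mu)\in\VV$ and $\cB(t,u,\mu)\in\LV$. Moreover, with $m:=1+\|u\|_\HH^\lambda+\mu(\|\cdot\|_\HH^\lambda)$ and $C$ independent of $n$,
\begin{align*}
2\langle\cA(t,u,\mu),u\rangle_\VV+\delta_2\|u\|_\XX^\gamma&\le C\|u\|_\VV^{\alpha+2}\|u\|_\HH^\lambda\\
&\quad+C\big(1+\|u\|_\VV^\alpha+\mu(\|\cdot\|_\VV^\alpha)\big)\big(m+\|u\|_\VV^2\big),\\
\|\cB(t,u,\mu)\|_{\LV}^2&\le C\big(1+\|u\|_\VV^2+\mu(\|\cdot\|_\VV^\alpha)\big)m .
\end{align*}
\end{enumerate}

Throughout the paper we fix
\[
p>2\quad\text{with}\quad p\ge\max\{\beta+2,\lambda\}.
\]
A process $X$, or its law, has \emph{finite energy} if
\begin{equation}\label{eq:energy}
\EE\|X\|_{T,\HH}^p+\EE\int_0^T\big(1+\|X_t\|_\HH^{p-2}\big)\|X_t\|_\VV^\alpha dt<\infty .
\end{equation}
This holds whenever $\EE\,\cE(X)^{p/2}<\infty$. We write $\sM$ for the set of martingale solutions with initial law $\mu_0$ and finite energy.

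\begin{remark}
In \cite{HLL} the system $\{e_k\}$ is called an orthogonal set in $\VV$. The proofs there expand elements of $\VV$ in this system and take the inner product of $\VV$ term by term. So its completeness in $\VV$ is used there too, and we have written it into \hyp0. As in \cite{HLL}, uniqueness for \eqref{eq:mf} always refers to solutions satisfying \eqref{eq:energy}.
\end{remark}

\begin{theorem}\label{th:mart}
Assume \hyp0--\hyp4. For every $\mu_0\in\sP_p(\HH)\cap\sP_2(\VV)$ the set $\sM$ is not empty.
\end{theorem}

To state the monotonicity conditions, put
\[
\cD_t(u,\mu;v,\nu):=2\langle\cA(t,u,\mu)-\cA(t,v,\nu),u-v\rangle+\|\cB(t,u,\mu)-\cB(t,v,\nu)\|_{\LH}^2 .
\]
In each condition, $\rho,\eta:\VV\times\MM_2\to[0,\infty)$ are measurable with $\rho+\eta\le CG_\beta$, and the inequality is required for all $t\in[0,T]$ and $u,v\in\VV$.

\begin{enumerate}
\item[\hyp5] For $\mu\in\MM_2$,
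\[
\cD_t(u,\mu;v,\mu)\le\big(C+\rho(u,\mu)+\eta(v,\mu)\big)\|u-v\|_\HH^2 .
\]
\end{enumerate}

\begin{theorem}\label{th:strong}
Assume \hyp0--\hyp5. For every initial value $\xi\in L^p(\Omega;\HH)\cap L^2(\Omega;\VV)$, equation \eqref{eq:mf} has a strong solution with finite energy.
\end{theorem}

\subsection{Uniqueness of solutions}
For a path $w$ let $w^t:=w_{\cdot\wedge t}$, and let $\mu^t$ be the image of a law $\mu$ under $w\mapsto w^t$. Following \cite{RTW,HLL}, define
\begin{gather*}
\tau^w_R:=\inf\Big\{t\ge0:\|w_t\|_\HH+\int_0^t\|w_s\|_\VV^\alpha ds\ge R\Big\}\wedge T,\\
\cW_{2,R}(\mu,\nu)^2:=\inf_\pi\int\sup_{s\le\tau_R^w\wedge\tau_R^z}\|w_s-z_s\|_\HH^2\,\pi(dw,dz),
\end{gather*}
where $\pi$ runs over the couplings of $\mu$ and $\nu$.

\begin{enumerate}
\item[\hypI] For $\mu,\nu\in\MM_2$,
\begin{align*}
\cD_t(u,\mu;v,\nu)\le{}&\big(C+\rho(0,\mu)+\eta(0,\nu)\big)\|u-v\|_\HH^2\\
&+\big(C+\rho(u,\mu)+\eta(v,\nu)\big)\cW_{2,\HH}(\mu,\nu)^2 .
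\end{align*}

\item[\hypII] There is $R_0$ such that, for $R>R_0$ and $\mu,\nu\in\sP_\beta(\CT)\cap\sP_\alpha(\LaV)$, both
\[
\langle\cA(t,u,\mu_t)-\cA(t,v,\nu_t),u-v\rangle\quad\text{and}\quad\|\cB(t,u,\mu_t)-\cB(t,v,\nu_t)\|_{\LH}^2
\]
are at most $\big(C+\rho(u,\mu_t)+\eta(v,\nu_t)\big)\big(\|u-v\|_\HH^2+\cW_{2,R}(\mu^t,\nu^t)^2\big)$.
\end{enumerate}

\begin{theorem}\label{th:path}
Assume \hyp3 and either \hypI{} or \hypII. Two solutions of \eqref{eq:mf} with finite energy, the same noise and the same initial value are indistinguishable.
\end{theorem}

\begin{theorem}\label{th:wp}
Assume \hyp0--\hyp4 and either \hypI{} or \hypII. Let $\mu_0\in\sP_p(\HH)\cap\sP_2(\VV)$. Then $\sM$ has exactly one element $\Gamma$. For each initial value with law $\mu_0$ there is a unique strong solution with finite energy, and every weak solution with finite energy and initial law $\mu_0$ has law $\Gamma$.
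\end{theorem}

\subsection{Mean field limit}
In \eqref{eq:ips}, let $W^1,\dots,W^N$ be independent cylindrical Wiener processes on $U$, and let $X_0^{N,i}=\xi^{N,i}$ be $\sF_0$-measurable. We use two further conditions.

\begin{enumerate}
\item[\hyps] For $\mu,\nu\in\MM_2$,
\[
\cD_t(u,\mu;v,\nu)\le\big(C+\rho(u,\mu)+\eta(v,\nu)\big)\big(\|u-v\|_\HH^2+\cW_{2,\HH}(\mu,\nu)^2\big).
\]

\item[\hyp6] $\cS^N_0\to\mu_0$ in $\sP(\HH)$ in probability, and
\[
\sup_N\avg\EE\big(\|\xi^{N,i}\|_\HH^p+\|\xi^{N,i}\|_\VV^2\big)<\infty .
\]
\end{enumerate}

\begin{theorem}\label{th:mfl}
Assume \hyp0--\hyp4, \hyps{} and \hyp6. Then $\mu_0\in\sP_p(\HH)\cap\sP_2(\VV)$, and \eqref{eq:ips} has a unique strong solution for each $N$. The sequence $\{\cS^N\}$ is tight in $\KK$, and each of its limit points in law belongs to $\sM$ almost surely.

If in addition \hypI{} or \hypII{} holds, then $\sM=\{\Gamma\}$ and
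\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\EE\Big\{\cW_{2,\CT}(\cS^N,\Gamma)^2+\cW_{\alpha,\LaV}(\cS^N,\Gamma)^\alpha\Big\}=0 .
\end{equation}
\end{theorem}

\begin{remark}
The condition on the initial data in \cite{HLL} asks for exchangeability and for the moment bound with every admissible $p$. It implies \hyp6, so Theorem \ref{th:mfl} contains the mean field limit theorem of that paper. For applications we refer to \cite[Sections 3 and 4]{HLL}.
\end{remark}

\section{Proof of well-posedness}\label{sec:wp}

Subsection \ref{sub:gal} proves the moment bound, and Subsection \ref{sub:tight} describes the compact sets of laws. They are combined in Subsection \ref{sub:ex}, which gives existence. Uniqueness is treated in Subsection \ref{sub:uniq}. Conditions \hyp0--\hyp4 are in force in the first three subsections.

\subsection{Galerkin scheme}\label{sub:gal}
Let $\pi_nx:=\sum_{k\le n}\langle x,e_k\rangle e_k$ for $x\in\VV^*$, and put $\pi_\infty:=I$, $\HH_\infty:=\HH$. By \hyp0, $\pi_n$ is the orthogonal projection onto $\HH_n$ in both $\HH$ and $\VV$. By duality it is a contraction of $\VV^*$. Since $\pi_n\to I$ strongly in $\HH$ and $\VV$, and the embeddings are compact,
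\[
\varepsilon_n:=\|I-\pi_n\|_{\XX\to\VV}+\|I-\pi_n\|_{\VV\to\HH}\to0 .
\]
Splitting $w=(I-\pi_k)w+\pi_kw$ gives, for every $k$,
\begin{equation}\label{eq:interp}
\|w\|_{\LaV}\le\varepsilon_k\|w\|_{L^\alpha([0,T];\XX)}+C_k\|w\|_{T,\HH}.
\end{equation}

For $n\in\NN\cup\{\infty\}$ and $N\in\NN$, the \emph{system $(n,N)$} is the following equation in $(\HH_n)^N$:
\begin{equation}\label{eq:gal}
dX^i_t=\pi_n\cA(t,X^i_t,\cS_t)dt+\pi_n\cB(t,X^i_t,\cS_t)dW^i_t,\qquad\cS:=\avg\delta_{X^i}.
\end{equation}
Thus \eqref{eq:ips} is the system $(\infty,N)$.

We record three consequences of the hypotheses. For $w\in\bS$ and $\nu\in\sP(\bS)$ put
\[
\Theta=\Theta(w,\nu):=\cE(w)^{p/2}+\nu(\cE^{p/2}),
\]
and suppose that $\Theta<\infty$. Let $0\le\kappa\le p$. By Jensen's inequality, the first factor of $G_\kappa(w_t,\nu_t)$ has time integral at most $C\Theta^{2/p}$, and the second factor is at most $3\Theta^{\kappa/p}$. Hence
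\begin{equation}\label{eq:G}
\int_0^TG_\kappa(w_t,\nu_t)dt\le C\Theta^{(2+\kappa)/p}.
\end{equation}
As $\beta+2\le p$, condition \hyp3 now gives
\begin{equation}\label{eq:growth}
\int_0^T\|\cA(t,w_t,\nu_t)\|_{\VV^*}^{\alpha'}dt+\sup_{t\le T}\|\cB(t,w_t,\nu_t)\|_{\LH}^p\le C\Theta .
\end{equation}
Finally, for $u$ and $\mu$ as in \hyp4,
\begin{equation}\label{eq:A4}
\max\Big\{2\langle\cA(t,u,\mu),u\rangle_\VV+\delta_2\|u\|_\XX^\gamma,\ \|\cB(t,u,\mu)\|_{\LV}^2\Big\}\le CG_\lambda(u,\mu)(1+\|u\|_\VV^2).
\end{equation}

Fix $0<\theta<\min\{\frac1\alpha,\frac12-\frac1p\}$, and define on $\bS$
\begin{gather*}
[w]_\theta:=\sup_{s<t}\frac{\|w_t-w_s\|_{\VV^*}}{(t-s)^\theta},\qquad
\cR(w):=1+\sup_{t\le T}\|w_t\|_\VV^2+\int_0^T\|w_t\|_\XX^\gamma dt,\\
\Phi(w):=\cE(w)^{p/2}+[w]_\theta+\sqrt{\log\cR(w)}\in[1,\infty].
\end{gather*}

\begin{lemma}\label{lem:bound}
Let $n,N\in\NN$. The system $(n,N)$ has a weak solution for every initial law on $(\HH_n)^N$. Every solution satisfies
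\begin{equation}\label{eq:bound}
\EE\,\cS(\Phi)\le C\Big(1+\avg\EE\big(\|X^i_0\|_\HH^p+\|X_0^i\|_\VV^2\big)\Big),
\end{equation}
with $C$ independent of $n$ and $N$.
\end{lemma}

\begin{proof}
Regard \eqref{eq:gal} as an equation in the Euclidean space $(\HH_n)^N$. Its covariance matrix $a$ is block diagonal, with blocks $(\pi_n\cB)(\pi_n\cB)^*$. The drift and $a$ are continuous in the state by \hyp1 and polarization. They are locally bounded by \hyp3 and coercive by \hyp2. So (T1) in the Appendix gives a weak solution with diffusion matrix $a^{1/2}$, and (T2) puts its martingale part in the form \eqref{eq:gal}.

To prove \eqref{eq:bound}, we may assume that its right side is finite. We treat the three terms of $\Phi$ in turn.

\smallskip
\textbf{Step 1.} Put $q:=p/2>1$, and let $\cE_t$ be defined as $\cE$ with $t$ in place of $T$. Let
\[
h^i_t:=1+\|X^i_t\|_\HH^2+\cS_t(\|\cdot\|_\HH^2),\qquad\bar h^i_t:=\sup_{s\le t}h^i_s\le\cE_t(X^i)+\cS(\cE_t).
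\]
By It\^o's formula, \hyp2 and \hyp3,
\[
\|X^i_t\|_\HH^2+\delta_1\int_0^t\|X^i_s\|_\VV^\alpha ds\le\|X^i_0\|_\HH^2+C\int_0^th^i_sds+M^i_t,
\]
where $M^i$ is a local martingale with $\langle M^i\rangle_t\le C\int_0^t(h^i_s)^2ds$. Let $\tau$ be the first time at which $\max_i\|X^i_t\|_\HH\ge R$, or $T$ if there is none. The function $\varphi(t):=\EE\,\cS(\cE_{t\wedge\tau}^q)$ is bounded, since all norms on $\HH_n$ are equivalent. For $\epsilon>0$, the inequalities of Burkholder--Davis--Gundy, H\"older and Young give
\begin{align*}
\EE\,\cE_{t\wedge\tau}(X^i)^q&\le C\big(1+\EE\|X_0^i\|_\HH^p\big)+C\,\EE\Big(\int_0^{t\wedge\tau}(h^i_s)^2ds\Big)^{q/2}\\
&\le C\big(1+\EE\|X_0^i\|_\HH^p\big)+\epsilon\,\EE(\bar h^i_{t\wedge\tau})^q+C_\epsilon\int_0^t\EE(\bar h^i_{s\wedge\tau})^qds .
\end{align*}
The average over $i$ of $\EE(\bar h^i_{t\wedge\tau})^q$ is at most $2^q\varphi(t)$. Take $\epsilon=2^{-q-1}$, average over $i$, apply Gronwall's lemma and let $R\to\infty$. With $\Theta^i:=\Theta(X^i,\cS)$, the result is
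\begin{equation}\label{eq:theta}
\avg\EE\,\Theta^i=2\,\EE\,\cS(\cE^{p/2})\le C\Big(1+\avg\EE\|X_0^i\|_\HH^p\Big).
\end{equation}

\textbf{Step 2.} By \eqref{eq:growth} and H\"older's inequality, the integral over $[s,t]$ of the drift of $X^i$ has $\VV^*$-norm at most $C\Theta^i(t-s)^{1/\alpha}$. The stochastic integral $I^i$ in \eqref{eq:gal} satisfies
\[
\EE\|I^i_t-I^i_s\|_\HH^p\le C(t-s)^{p/2}\,\EE\,\Theta^i,
\]
so $\EE[I^i]_\theta^p\le C\,\EE\,\Theta^i$ by Kolmogorov's criterion. Since $\Theta^i\ge1$, we get $\EE[X^i]_\theta\le C\,\EE\,\Theta^i$.

\smallskip
\textbf{Step 3.} Put $Y_t:=1+\|X^i_t\|_\VV^2+\delta_2\int_0^t\|X^i_s\|_\XX^\gamma ds$. Since $\pi_n$ is an orthogonal projection in $\VV$, It\^o's formula and \eqref{eq:A4} show that the drift of $Y$ is at most $g_tY_t$, where $g_t:=CG_\lambda(X^i_t,\cS_t)$. Let
\[
Y^*:=\sup_{t\le T}e^{-\int_0^tg_sds}\,Y_t\ge1 .
\]
Lemma \ref{lem:gron} in the Appendix, with $b=\sqrt a$, gives $\PP(Y^*>a)\le(1+\EE Y_0)/\sqrt a$. Therefore $\EE\log Y^*\le2(1+\EE Y_0)$. By \eqref{eq:G} and $2+\lambda\le2p$,
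\[
\log\cR(X^i)\le C+\log Y^*+\int_0^Tg_tdt\le\log Y^*+C(\Theta^i)^2 .
\]
Taking square roots and expectations,
\[
\EE\sqrt{\log\cR(X^i)}\le C\big(\EE\|X_0^i\|_\VV^2+\EE\,\Theta^i\big).
\]
Averaging Steps 2 and 3 over $i$ and using \eqref{eq:theta} proves \eqref{eq:bound}.
\end{proof}

\subsection{Tightness}\label{sub:tight}

\begin{lemma}\label{lem:phi}
The function $\Phi$ is lower semicontinuous on $\bS$, and its sublevel sets are compact.
\end{lemma}

\begin{proof}
Lower semicontinuity follows from that of the norms and from Fatou's lemma. The paths in $\{\Phi\le L\}$ take values in a ball of $\VV$, which is compact in $\HH$. They are equicontinuous in $\HH$, because $\|u\|_\HH^2\le\|u\|_\VV\|u\|_{\VV^*}$. So every sequence in this set has a subsequence which is Cauchy in $\CT$. The set is also bounded in $L^\alpha([0,T];\XX)$, as $\gamma\ge\alpha$. By \eqref{eq:interp} the subsequence is Cauchy in $\bS$.
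\end{proof}

For $L>0$ put
\[
\KK_L:=\{\nu\in\sP(\bS):\nu(\Phi)\le L\}.
\]
Fix $\mu_0\in\sP(\HH)$. We use two kinds of \emph{test functionals}, defined on $\bigcup_L\KK_L$. The first kind is
\begin{equation}\label{eq:F0}
F(\nu):=\nu_0(h)-\mu_0(h),\qquad h\ \text{bounded and Lipschitz on }\HH .
\end{equation}
For the second kind, take $l\in\bigcup_{n<\infty}\HH_n$, $f\in C_c^2(\mathbb{R})$, $0\le s<t\le T$, and $\psi\in C_b(\CT)$ depending only on the path up to time $s$. Write
\[
x_r:=\langle w_r,l\rangle,\qquad b_r:=\langle\cA(r,w_r,\nu_r),l\rangle,\qquad a_r:=\|\cB(r,w_r,\nu_r)^*l\|_U^2,
\]
and set
\begin{equation}\label{eq:F1}
F(\nu):=\int\psi(w)\Big\{f(x_t)-f(x_s)-\int_s^t\Big(f'(x_r)b_r+\frac12f''(x_r)a_r\Big)dr\Big\}\nu(dw).
\end{equation}
The integral converges by \eqref{eq:growth}. Let $\sZ_L$ be the set of $\nu\in\KK_L$ at which all test functionals vanish.

\begin{lemma}\label{lem:K}
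The set $\KK_L$ is compact in $\KK$, and every test functional is continuous on it. Moreover, $\sZ_L\subset\sM$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:phi}, $\KK_L$ is tight and weakly closed, hence weakly compact. For the first two claims it is therefore enough to show the following: if $\nu^k\to\nu$ weakly in $\KK_L$, then $d_\KK(\nu^k,\nu)\to0$ and $F(\nu^k)\to F(\nu)$ along a subsequence.

By Skorokhod's theorem there are random variables $Y^k$, $Y$ with laws $\nu^k$, $\nu$ such that $Y^k\to Y$ in $\bS$ almost surely. Since $\EE\,\cE(Y^k)^{p/2}\le L$ and $p>2$, Vitali's theorem gives
\[
\EE\|Y^k-Y\|_{T,\HH}^2+\EE\int_0^T\|Y^k_r-Y_r\|_\VV^\alpha dr\to0 .
\]
Thus $d_\KK(\nu^k,\nu)\to0$. Along a subsequence, $\nu^k_r\to\nu_r$ in $\MM_1$ for almost every $r$, and $Y^k_r\to Y_r$ in $\VV$ for almost every $(r,\omega)$. By \hyp1, the quantities $b_r$ and $a_r$ evaluated at $(Y^k,\nu^k)$ converge almost everywhere to their values at $(Y,\nu)$. By \eqref{eq:growth} they are bounded in $L^{\alpha'}(dr\otimes\PP)$ and $L^{p/2}(dr\otimes\PP)$, respectively, so they converge in $L^1$. All other factors in \eqref{eq:F0} and \eqref{eq:F1} are bounded and continuous. Hence $F(\nu^k)\to F(\nu)$.

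Now let $\nu\in\sZ_L$. Then $\nu_0=\mu_0$, the energy of $\nu$ is finite, and (M1) follows from \eqref{eq:growth}. By dominated convergence, \eqref{eq:F1} vanishes for all $l\in\VV$. This means that
\[
f(x_t)-f(x_0)-\int_0^t\Big(f'(x_r)b_r+\frac12f''(x_r)a_r\Big)dr
\]
is a martingale under $\nu$. Choose $f(x)=x$, and then $f(x)=x^2$, on $[-R,R]$, and stop when $|x_t|\ge R$. We find that $M^l$ and $x_t^2-x_0^2-\int_0^t(2x_rb_r+a_r)dr$ are local martingales. Comparison with It\^o's formula for $x_t^2$ gives $\langle M^l\rangle_t=\int_0^ta_rdr$. This is $\nu$-integrable by \eqref{eq:growth}, so (M2) holds.
\end{proof}

\subsection{Proof of Theorems \ref{th:mart} and \ref{th:strong}}\label{sub:ex}
The next proposition yields both existence and the mean field limit. The distance to the empty set is taken to be $+\infty$.

\begin{proposition}\label{prop:main}
Let $n_N\in\NN\cup\{\infty\}$ tend to infinity, and let $\cS^N$ be the empirical law of a solution $(X^1,\dots,X^N)$ of the system $(n_N,N)$. Suppose that
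\[
C_0:=\sup_N\EE\,\cS^N(\Phi)<\infty,
\]
and that $\cS^N_0(h)\to\mu_0(h)$ in probability for every bounded Lipschitz function $h$ on $\HH$. Then, for all $L,\delta>0$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\PP\big(d_\KK(\cS^N,\sZ_L)\ge\delta\big)\le\frac{C_0}{L}.
\end{equation}
In particular, $\sZ_L\neq\emptyset$ for $L>C_0$.
\end{proposition}

\begin{proof}
We claim that $F(\cS^N)\to0$ in probability for every test functional $F$. For \eqref{eq:F0} this is assumed. For \eqref{eq:F1}, as soon as $l\in\HH_{n_N}$, It\^o's formula gives
\[
F(\cS^N)=\avg\psi(X^i)\int_s^tf'\big(\langle X^i_r,l\rangle\big)\big\langle l,\cB(r,X^i_r,\cS^N_r)dW^i_r\big\rangle_\HH .
\]
The factors $\psi(X^i)$ are bounded and $\sF_s$-measurable, and the $W^i$ are independent. So the summands are orthogonal in $L^2(\Omega)$, and \eqref{eq:growth} yields $\EE|F(\cS^N)|^2\le C/N$. This proves the claim.

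By Lemma \ref{lem:K}, the set $E:=\{\nu\in\KK_L:d_\KK(\nu,\sZ_L)\ge\delta\}$ is compact, and it is covered by the relatively open sets $\{F\ne0\}$. Hence there are test functionals $F_1,\dots,F_m$ and a number $c>0$ such that $\sum_j|F_j|\ge c$ on $E$. Consequently,
\[
\PP\big(d_\KK(\cS^N,\sZ_L)\ge\delta\big)\le\PP(\cS^N\notin\KK_L)+\PP\Big(\sum_{j=1}^m|F_j(\cS^N)|\ge c\Big).
\]
The first term is at most $C_0/L$ by Markov's inequality, and the second tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mart}]
Take a weak solution of the system $(N,N)$ whose initial values are independent with law $\mu_0\circ\pi_N^{-1}$. Lemma \ref{lem:bound} gives $C_0<\infty$, and
\[
\EE|\cS^N_0(h)-\mu_0(h)|\le\|h\|_\infty N^{-1/2}+\mathrm{Lip}(h)\,\varepsilon_N\,\mu_0(\|\cdot\|_\VV)\to0 .
\]
By Proposition \ref{prop:main} and Lemma \ref{lem:K}, $\emptyset\ne\sZ_L\subset\sM$ for large $L$.
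\end{proof}

Suppose that a law $\mu$ has finite energy. Then $\mu_t(\|\cdot\|_\HH^\beta)$ is bounded and $\mu_t(\|\cdot\|_\VV^\alpha)$ is integrable in $t$. Multiplying out $G_\beta$ and using $\beta\le p-2$, we see that
\begin{equation}\label{eq:fe}
\int\!\!\int_0^TG_\beta(w_t,\mu_t)dt\,\mu(dw)<\infty,\qquad\sup_{w\in\bS}\int_0^{\tau_R^w}G_\beta(w_t,\mu_t)dt<\infty\quad(R>0).
\end{equation}
In particular, $\int_0^TG_\beta(w_t,\mu_t)dt<\infty$ for every $w\in\bS$.

\begin{lemma}\label{lem:real}
Assume one of \hyp5, \hypI, \hypII, and let $\Gamma\in\sM$. On every stochastic basis with a cylindrical Wiener process, and for every initial value with law $\mu_0$, equation \eqref{eq:mf} has a solution with law $\Gamma$.
\end{lemma}

\begin{proof}
By (T2), $\Gamma$ is the law of a weak solution of
\begin{equation}\label{eq:frozen}
dX_t=\cA(t,X_t,\Gamma_t)dt+\cB(t,X_t,\Gamma_t)dW_t .
\end{equation}
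Each of the three conditions, applied with two equal measures, gives
\[
\cD_t(u,\Gamma_t;v,\Gamma_t)\le C\big(G_\beta(u,\Gamma_t)+G_\beta(v,\Gamma_t)\big)\|u-v\|_\HH^2
\]
for almost every $t$. Let $X,Y$ solve \eqref{eq:frozen} with the same noise and initial value. By \eqref{eq:fe} and (T4), Lemma \ref{lem:gron} applies to $\|X-Y\|_\HH^2$ with $h=0$, and gives $X=Y$. By (T3), equation \eqref{eq:frozen} has a solution with law $\Gamma$ on the given basis. Its marginals are the $\Gamma_t$, so it solves \eqref{eq:mf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Apply Lemma \ref{lem:real} to the martingale solution given by Theorem \ref{th:mart}.
\end{proof}

\subsection{Proof of Theorems \ref{th:path} and \ref{th:wp}}\label{sub:uniq}

\begin{proof}[Proof of Theorem \ref{th:path}]
Let $X,Y$ be the two solutions, with laws $\mu,\nu$. Put $Z:=X-Y$ and $g_t:=C+\rho(X_t,\mu_t)+\eta(Y_t,\nu_t)$. By \eqref{eq:fe}, $\EE g_t$ is integrable in $t$. By \hyp3, \eqref{eq:fe} and (T4),
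\[
\|Z_t\|_\HH^2=\int_0^t\cD_s(X_s,\mu_s;Y_s,\nu_s)ds+M_t .
\]
Here $\EE\langle M\rangle_T^{1/2}<\infty$ by \hyp3 and \eqref{eq:energy}, so $M$ is a martingale.

\smallskip
\textbf{Case 1.} Assume \hypI. Since $\cW_{2,\HH}(\mu_s,\nu_s)^2\le\EE\|Z_s\|_\HH^2$,
\[
\EE\|Z_t\|_\HH^2\le\int_0^t\big(C+\rho(0,\mu_s)+\eta(0,\nu_s)+\EE g_s\big)\EE\|Z_s\|_\HH^2ds .
\]
The first factor is integrable in $s$, so $Z=0$ by Gronwall's lemma.

\smallskip
\textbf{Case 2.} Assume \hypII. Fix $R>R_0$, and put
\[
\tau:=\tau_R^X\wedge\tau_R^Y,\qquad\phi(t):=\EE\sup_{s\le t\wedge\tau}\|Z_s\|_\HH^2 .
\]
Stopping a path at time $t$ does not change $t\wedge\tau_R^w$, so $\cW_{2,R}(\mu^t,\nu^t)^2\le\phi(t)$. Hence
\begin{equation}\label{eq:case2}
\begin{aligned}
\cD_t(X_t,\mu_t;Y_t,\nu_t)&\le3g_t\big(\|Z_t\|_\HH^2+\phi(t)\big),\\
d\langle M\rangle_t&\le4\|Z_t\|_\HH^2\,g_t\big(\|Z_t\|_\HH^2+\phi(t)\big)dt .
\end{aligned}
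\end{equation}
Let $\Lambda_t:=\exp(-4\int_0^tg_sds)$. The drift of $\Lambda_t\|Z_t\|_\HH^2$ is at most $\Lambda_tg_t(3\phi(t)-\|Z_t\|_\HH^2)$. By \eqref{eq:fe}, $\Lambda$ is bounded below on $[0,\tau]$ by a positive constant depending on $R$. Taking expectations at time $t\wedge\tau$, we obtain
\[
\EE\int_0^{t\wedge\tau}g_s\|Z_s\|_\HH^2ds\le C_R\int_0^t(\EE g_s)\phi(s)ds .
\]
Now \eqref{eq:case2} and the inequalities of Burkholder--Davis--Gundy and Young give
\[
\phi(t)\le\frac12\phi(t)+C\,\EE\int_0^{t\wedge\tau}g_s\big(\|Z_s\|_\HH^2+\phi(s)\big)ds\le\frac12\phi(t)+C_R\int_0^t(\EE g_s)\phi(s)ds .
\]
So $\phi=0$ by Gronwall's lemma. Letting $R\to\infty$ gives $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
The set $\sM$ is not empty by Theorem \ref{th:mart}. By Lemma \ref{lem:real}, any two of its elements are the laws of solutions with the same noise and the same initial value. By Theorem \ref{th:path} they coincide. The assertion on strong solutions follows from the same two results. Finally, the law of a weak solution with finite energy and initial law $\mu_0$ lies in $\sM$.
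\end{proof}

\section{Proof of mean field limit}\label{sec:mfl}

In this section \hyp0--\hyp4, \hyps{} and \hyp6 are in force. We first show that the bound \eqref{eq:bound} holds for the original system, and then apply Proposition \ref{prop:main} with $n_N=\infty$.

\subsection{Passage to the original system}

\begin{proposition}\label{prop:ips}
For every $N$, the system \eqref{eq:ips} has a unique strong solution, and $\sup_N\EE\,\cS^N(\Phi)<\infty$.
\end{proposition}

\begin{proof}
Fix $N$.

\smallskip
\textbf{Step 1. Comparison.} Let $n\le m\le\infty$. Let $X$ and $Y$ solve the systems $(n,N)$ and $(m,N)$ with the same noises, and let $\cS^X$, $\cS^Y$ be their empirical laws. Write $\cA^i_X:=\cA(t,X^i_t,\cS^X_t)$, and define $\cA^i_Y,\cB^i_X,\cB^i_Y$ likewise. Put $Z^i:=Y^i-X^i$ and $Q:=\pi_m-\pi_n$. Then
\begin{align*}
\langle\pi_m\cA^i_Y-\pi_n\cA^i_X,Z^i\rangle&=\langle\cA^i_Y-\cA^i_X,Z^i\rangle+\langle\cA^i_X,QY^i\rangle,\\
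\|\pi_m\cB^i_Y-\pi_n\cB^i_X\|_{\LH}^2&=\|\pi_n(\cB^i_Y-\cB^i_X)\|_{\LH}^2+\|Q\cB^i_Y\|_{\LH}^2 .
\end{align*}
Let $\zeta_t:=\sum_i\|Z^i_t\|_\HH^2$, and note that $\cW_{2,\HH}(\cS^X_t,\cS^Y_t)^2\le\zeta_t/N$. By (T4) and \hyps, the drift of $\zeta$ is at most $g\zeta+h$, where
\begin{align*}
g_t&:=C\sum_i\big(G_\beta(X^i_t,\cS^X_t)+G_\beta(Y^i_t,\cS^Y_t)\big),\\
h_t&:=\sum_i\big(2\|\cA^i_X\|_{\VV^*}\|QY^i_t\|_\VV+\|Q\cB^i_Y\|_{\LH}^2\big).
\end{align*}
Both are almost surely integrable in time, by \eqref{eq:G} and \eqref{eq:growth}.

If $n=m$, then $h=0$, and Lemma \ref{lem:gron} gives pathwise uniqueness. This includes the case $n=\infty$. For $n<\infty$, Lemma \ref{lem:bound} and (T3) now provide a solution $X^{(n)}$ on the given basis, with initial values $\pi_n\xi^{N,i}$.

\smallskip
\textbf{Step 2. The Cauchy property.} Take $X=X^{(n)}$ and $Y=X^{(m)}$ with $n<m<\infty$. Put
\[
\Xi:=\max_i\big(\Phi(X^i)+\Phi(Y^i)\big).
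\]
Since $N$ is fixed, \eqref{eq:bound} gives $\PP(\Xi>L)\le C_N/L$, uniformly in $n$ and $m$. By \eqref{eq:G}--\eqref{eq:A4}, on the event $\{\Xi\le L\}$ each of
\[
\int_0^Tg_tdt,\quad\|Y^i_0\|_\VV,\quad\int_0^T\|Y^i_t\|_\XX^\alpha dt,\quad\int_0^T\|\cA^i_X\|_{\VV^*}^{\alpha'}dt,\quad\int_0^T\|\cB^i_Y\|_{\LV}^2dt
\]
is at most $C_{L,N}$. The operator $Q=\pi_m(I-\pi_n)$ has norm at most $\varepsilon_n$ from $\XX$ to $\VV$ and from $\VV$ to $\HH$. Also $Z_0^i=QY^i_0$. Therefore
\[
\zeta_0+\int_0^Th_tdt\le C_{L,N}\,\varepsilon_n\qquad\text{on }\{\Xi\le L\}.
\]
Apply Lemma \ref{lem:gron}, and let $n\to\infty$ and then $b\to0$. For every $a>0$ we get
\[
\limsup_{n\to\infty}\,\sup_{m>n}\,\PP\Big(\sup_{t\le T}\zeta_t>a\Big)\le\frac{2C_N}{L}.
\]
As $L$ is arbitrary, $\{X^{(n)}\}$ is Cauchy in probability in $(\CT)^N$. By \eqref{eq:interp} and the bound on $\Xi$, it is Cauchy in probability in $\bS^N$.

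\smallskip
\textbf{Step 3. The limit.} Let $X^N$ be the limit, which is adapted. By \eqref{eq:bound}, Lemma \ref{lem:phi} and Fatou's lemma along an almost surely convergent subsequence,
\[
\EE\,\cS^N(\Phi)\le C\Big(1+\avg\EE\big(\|\xi^{N,i}\|_\HH^p+\|\xi^{N,i}\|_\VV^2\big)\Big).
\]
The constant does not depend on $N$, so the right side is bounded in $N$ by \hyp6.

It remains to check that $X^N$ solves \eqref{eq:ips}. For $\mathbf u\in\VV^N$ let $\mu_{\mathbf u}$ be its empirical measure. The map $\mathbf u\mapsto\langle\cA(t,u^i,\mu_{\mathbf u}),l\rangle$ is continuous by \hyp1. The map $\mathbf u\mapsto\cB(t,u^i,\mu_{\mathbf u})\in\LH$ is continuous by \hyps, because $\|\cA\|_{\VV^*}$, $\rho$ and $\eta$ are bounded when $\mathbf u$ is bounded in $\VV^N$. Now $X^{(n)}\to X^N$ in $\VV^N$ in measure on $[0,T]\times\Omega$, so these coefficients converge in measure. By \eqref{eq:growth} they are bounded in $L^{\alpha'}$ and $L^p$, respectively. Hence they converge in $L^1$ and $L^2$. We may thus let $n\to\infty$ in \eqref{eq:gal} tested against any $l\in\bigcup_{k<\infty}\HH_k$. These vectors are dense in $\VV$, so \eqref{eq:ips} holds in $\VV^*$.
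\end{proof}

\subsection{Passage to the limit of \texorpdfstring{$\cS^N$}{the empirical laws}}

\begin{proof}[Proof of Theorem \ref{th:mfl}]
By \hyp6 the mean measures $\EE\,\cS_0^N$ converge weakly to $\mu_0$. Lower semicontinuity of the norms then gives $\mu_0\in\sP_p(\HH)\cap\sP_2(\VV)$. By Proposition \ref{prop:ips}, the system \eqref{eq:ips} is well-posed and Proposition \ref{prop:main} applies with $n_N=\infty$.

The sets $\KK_L$ are compact and $\PP(\cS^N\notin\KK_L)\le C_0/L$, so $\{\cS^N\}$ is tight in $\KK$. Let $\cS$ be a limit point in law. By \eqref{eq:main} and the portmanteau theorem,
\[
\PP\big(d_\KK(\cS,\sZ_L)>\delta\big)\le C_0/L .
\]
The set $\sZ_L$ is closed. Letting $\delta\to0$ and then $L\to\infty$, we find that $\cS\in\bigcup_L\sZ_L\subset\sM$ almost surely.

Under \hypI{} or \hypII, Theorem \ref{th:wp} gives $\sM=\{\Gamma\}$. Then $\sZ_L=\{\Gamma\}$ for all $L>C_0$, and \eqref{eq:main} says that $d_\KK(\cS^N,\Gamma)\to0$ in probability. The expression in braces in \eqref{eq:conv} is at most $C(\cS^N(\cE)+\Gamma(\cE))$, and $\EE[\cS^N(\cE)^{p/2}]\le C_0$ by Jensen's inequality. Since $p>2$, that expression is uniformly integrable, and \eqref{eq:conv} follows.
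\end{proof}

\section{Appendix}

The following form of the stochastic Gronwall lemma is a variant of Lenglart's inequality \cite{Le}; compare \cite{S13,Ge} and \cite[Lemma A.1]{AV}.

\begin{lemma}\label{lem:gron}
Let $Y_t=Y_0+\int_0^ty_sds+M_t$ be a nonnegative It\^o process, where $M$ is a continuous local martingale with $M_0=0$. Suppose that $y\le gY+h$, where $g,h\ge0$ are progressively measurable and almost surely integrable on $[0,T]$. Then, for all $a,b>0$,
\[
\PP\Big(\sup_{t\le T}e^{-\int_0^tg_sds}\,Y_t>a\Big)\le\frac ba+\PP\Big(Y_0+\int_0^Th_sds\ge b\Big).
\]
In particular, $Y=0$ if $Y_0=0$ and $h=0$.
\end{lemma}

\begin{proof}
Put $\Lambda_t:=e^{-\int_0^tg_sds}$, $J_t:=Y_0+\int_0^th_sds$ and $\tilde M_t:=\int_0^t\Lambda_sdM_s$. The product rule gives $0\le\Lambda Y\le J+\tilde M$. Let $\tau:=\inf\{t:J_t\ge b\}\wedge T$. Then $b+\tilde M_{t\wedge\tau}$ is a nonnegative local martingale starting at $b$, so it exceeds $a$ with probability at most $b/a$. On $\{J_T<b\}$ it dominates $\Lambda Y$ on all of $[0,T]$.
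\end{proof}

Finally, we state the classical theorems used above. None of them involves dependence on a law. Theorems (T2) and (T3) are also applied on product spaces.

\smallskip
\noindent\textbf{(T1) Weak existence in finite dimensions} \cite{HS}. Let $b(t,x)$ and $\sigma(t,x)$ be Borel and locally bounded on $[0,T]\times\mathbb{R}^d$, and continuous in $x$. Suppose that $2b(t,x)\cdot x+|\sigma(t,x)|^2\le C(1+|x|^2)$. Then $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ has a weak solution on $[0,T]$ for every initial law.

\smallskip
\noindent\textbf{(T2) Martingale representation} \cite{O05}; see also \cite[Chapter 8]{DPZ}. Let $\sigma$ be a progressively measurable $\LH$-valued process with $\int_0^T\|\sigma_t\|_{\LH}^2dt<\infty$ almost surely. Let $M^l$, $l\in\VV$, be continuous local martingales starting at zero, linear in $l$, with $\langle M^l\rangle_t=\int_0^t\|\sigma_s^*l\|_U^2ds$. Then an extension of the basis carries a cylindrical Wiener process $W$ such that $M^l_t=\int_0^t\langle l,\sigma_sdW_s\rangle_\HH$ for all $l$.

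\smallskip
\noindent\textbf{(T3) The Yamada--Watanabe theorem} \cite{RSZ,K14}; see \cite{T25} for general path spaces such as $\bS$. Let $b$ and $\sigma$ be Borel maps from $[0,T]\times\VV$ to $\VV^*$ and $\LH$. Suppose that, for a given initial law, $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ has a weak solution and pathwise uniqueness holds. Then there is a strong solution for every initial value with that law, and all solutions with that initial law have the same law.

\smallskip
\noindent\textbf{(T4) It\^o's formula for the squared norm} \cite{KR}; see also \cite[Theorem 4.2.5]{LR}. Let $Z_t=Z_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s$ be adapted with paths in $\bS$. Suppose that $b\in L^{\alpha'}([0,T];\VV^*)$ and $\sigma\in L^2([0,T];\LH)$ almost surely. Then
\[
\|Z_t\|_\HH^2=\|Z_0\|_\HH^2+\int_0^t\big(2\langle b_s,Z_s\rangle+\|\sigma_s\|_{\LH}^2\big)ds+2\int_0^t\langle Z_s,\sigma_sdW_s\rangle_\HH .
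\]

\end{document}
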